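\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ot}{\otimes}
\newcommand{\on}{^{\otimes n}}
\newcommand{\un}{{\rm un}}
\newcommand{\ea}{{\rm ea}}
\newcommand{\bB}{{\bar B}}
\newcommand{\tB}{{\tilde B}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}
\title{Local compression of quantum bipartite states:\\ an optimization-free formula and a $\sqrt n\log n$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest dimension to which one side of a bipartite state can be compressed by a local operation. For exact compression, we replace the known formula, which contains a minimization over unitaries, by the trace of an explicit matrix. Our main result concerns $n$ copies and a fixed infidelity $\epsilon\in(0,1)$. For every finite-dimensional state, the logarithm of the minimal dimension is
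$nQ-\frac12\sqrt{nV\log\frac1{1-\epsilon}}\,\log n+O(\sqrt{n\log\log n})$,
where $Q$ is the Koashi-Imoto rate and $V$ is the value of a single-copy semidefinite program. An expansion of the same form holds with entanglement assistance. This sharpens the estimate $nQ+o(n)$ given by the recent strong converse, and shows that the correction for mixed states can exceed the order $\sqrt n$ known for pure states.
\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ata} compression has been a basic task of quantum information theory since the work of Schumacher~\cite{Sch}. In its general form, one holds the system $B$ of a state $\rho_{AB}$ and stores it in a smaller system, from which the joint state should be recoverable. Ensembles with a hidden label (blind compression) and sources with a purifying reference are both special cases. The task is governed by the Koashi-Imoto decomposition~\cite{KI02,HJPW}, which splits $B$ into a classical label, a quantum part and a redundant part.

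Kato~\cite{Kato} studied exact compression and expressed the minimal dimension as the Schmidt rank of a state built from $\rho_{AB}$. That state is found by minimizing an entanglement entropy over unitaries. Without the minimization, the method gives upper and lower bounds that differ quadratically. Ref.~\cite{Kato} asks for better expressions, and for the behavior of the minimal dimension when an error is allowed.

For many copies and vanishing error, the optimal rate $Q$ was found in Refs.~\cite{KI01,KW}. After partial results in Ref.~\cite{Kha}, Kuroiwa~\cite{Kur} recently proved an exponential strong converse, with and without entanglement assistance. Hence the logarithm of the minimal dimension is $nQ+o(n)$ for every fixed error. For pure $\rho_{AB}$, the unassisted correction has the usual order $\sqrt n$ and is known precisely~\cite{AR,FG}. To our knowledge, even its order has not been determined for general mixed states.

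In this work, we address both questions of Ref.~\cite{Kato}. Theorem~\ref{thm:exact} gives the exact minimal dimension without any optimization. Theorem~\ref{thm:main}, the main result, determines the minimal dimension at fixed error up to order $\sqrt n\log n$, including the coefficient. It holds for every state, with or without entanglement assistance. For full-rank states, the unassisted coefficient is nonzero exactly when the classical label is nontrivial, and the assisted coefficient is nonzero unless the state is a product.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:main} outlines the argument and states the results. Section~\ref{sec:wit} analyzes the observables that detect a local disturbance, and Section~\ref{sec:calc} uses them to prove the theorems. Examples follow in Section~\ref{sec:ex}, and open problems in Section~\ref{sec:con}. Two entropy inequalities are proved in the appendices.

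\section{Local compression of bipartite states}\label{sec:pre}
\subsection{Notations}
All Hilbert spaces are finite-dimensional, logarithms are natural, and identity factors are often omitted. We write $\rho=\rho_{AB}$ and $\sigma=\rho_B$, and restrict $\cH_B$ so that $\sigma>0$. The smallest eigenvalue of $\sigma$ is $\mu$, and $P$ is the projection onto the support of $\rho$. For a projection $\Pi$, we put $\Pi^\perp=I-\Pi$. The symbol $S$ denotes Shannon and von Neumann entropies, and $S(\alpha\|\beta)=\tr\alpha(\log\alpha-\log\beta)$ for positive operators. Besides the operator norm $\|\cdot\|$ and the Schatten norms $\|\cdot\|_p$, we use $\|H\|_\rho=(\tr\rho H^2)^{1/2}$ for Hermitian $H$. For a single-copy operator $X$, we denote by $X^{(n)}$ the sum of $X$ over $n$ copies.

The fidelity between a state $\omega$ and an operator $\alpha\ge0$ is $F(\omega,\alpha)=\|\sqrt\omega\sqrt\alpha\|_1$. We use three standard properties.
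\begin{itemize}
\item[(F1)] It is monotone in $\alpha$, and depends only on the compression of $\alpha$ to the support of $\omega$.
\item[(F2)] $|F(\omega,\alpha)-F(\omega,\beta)|$ is at most the norm distance between any purifications of $\alpha$ and $\beta$. In particular, it is at most $\|\alpha-\beta\|_1^{1/2}$.
\item[(F3)] $F(\omega,\alpha)^2\le\tr(\omega X)\tr(\alpha X^{-1})$ for all $X>0$.
\end{itemize}
Constants $C,c>0$ and those implicit in $O(\cdot)$ may depend on $\rho$ and $\epsilon$, but not on $n$ or on the protocol. The notation $\tilde O(\cdot)$ also hides powers of $\log n$.

\subsection{Exact and approximate local compression}
\begin{definition}
For $\epsilon\in[0,1)$, let $d^\un_\epsilon(\rho)$ be the least dimension of $\tB$ for which there are channels $\cE_{B\to\tB}$ and $\mathcal R_{\tB\to B}$ with
\begin{equation*}
F\big(\rho,\mathcal R\circ\cE(\rho)\big)^2\ge1-\epsilon .
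\end{equation*}
The entanglement-assisted dimension $d_\epsilon^\ea(\rho)$ is defined in the same way, except that $\cE$ and $\mathcal R$ may also act on the two halves of an arbitrary state that is independent of the source.
\end{definition}
The quantity considered in Ref.~\cite{Kato} is $d_0^\un(\rho)$.

\subsection{Koashi-Imoto decomposition}
Put $J=\sigma^{-1/2}\rho\,\sigma^{-1/2}$. The following is known~\cite{KI02,HJPW,Jen}; see Secs.~II and IV of Ref.~\cite{Kato} for this formulation.
\begin{fact}\label{fact:KI}
There is a decomposition
\begin{equation*}
\cH_B\cong\bigoplus_{i=1}^k\cH_{B_i^L}\ot\cH_{B_i^R},\qquad \rho=\bigoplus_{i=1}^kp_i\,\rho_{AB_i^L}\ot\omega_{B_i^R},
\end{equation*}
in which the commutant of the minimal sufficient subalgebra is
\begin{equation}\label{eq:comm}
\cM':=\{L\in\cB(\cH_B):[L,\sigma^{it}J\sigma^{-it}]=0\ \ \forall t\in\mathbb R\}=\bigoplus_iI_{B_i^L}\ot\cB(\cH_{B_i^R}).
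\end{equation}
Moreover, $d_0^\un(\rho)=\sum_id_{B_i^L}$.
\end{fact}
We call $i$ the \emph{label}, denote the projection onto the $i$th block by $\Pi_i$, and put $\sigma_i=\rho_{B_i^L}$. The optimal rates are~\cite{KI01,KW}
\begin{equation*}
Q_\un=S(p)+\sum_ip_iS(\sigma_i),\qquad Q_\ea=Q_\un-\tfrac12S(p).
\end{equation*}
Channels on $B$ convert $\rho$ to $\bigoplus_ip_i\rho_{AB_i^L}$ and back. The two states, and likewise their tensor powers, therefore have the same minimal dimensions. \emph{Except in Theorem~\ref{thm:exact} and Lemma~\ref{lem:ker}, we assume that the systems $B_i^R$ have been removed.} Then $\sigma=\bigoplus_ip_i\sigma_i$, $Q_\un=S(\sigma)$ and $\cM'={\rm span}\{\Pi_i\}$. Product states reduce to $d_B=1$, where all claims are trivial, so the proofs assume $d_B\ge2$.

\section{Main result}\label{sec:main}
\subsection{Sketch of the proof}
A protocol may corrupt about $\sqrt n$ copies of a full-rank state at a constant cost in fidelity, because the change is comparable to the statistical fluctuations. The freedom to choose these copies has entropy of order $\log\binom n{\sqrt n}\approx\frac12\sqrt n\log n$, and it can be used to save memory.

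To count how many copies may be corrupted, we introduce \emph{witnesses}. These are observables on $AB$ whose expectation bounds the probability of corruption. If $V$ is the least variance of a witness, the tolerable number is $m\approx2\sqrt{nV\log\frac1{1-\epsilon}}$, and convex duality provides a channel attaining it. In the unassisted code, the encoder changes $m/2$ labels to reach a sparse random codebook, and the decoder changes another $m/2$ to conceal the codebook. This saves $\frac m4\log n$. The code follows the pattern of measurement compression~\cite{Win} and of output-constrained source coding~\cite{SLY}.

The lower bound starts from (F3) and a slightly perturbed source, two devices that also appear in Kuroiwa's strong converse~\cite{Kur}. Here they are applied to a nearly optimal witness and controlled to second order. We then show that, without assistance, a changed label saves at most $\frac14\log n+O(1)$, while an error inside a block saves only $O(1)$. The usual Fano inequality loses a factor of two at this point, so we prove a two-sided version (Lemma~\ref{lem:fano}).

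\subsection{The statement of the main result}
We begin with exact compression of an arbitrary $\rho$. For $j=1,\dots,d_B^2$, let $X_j$ be the unique operator on $AB$ that solves the linear equation
\begin{equation}\label{eq:syl}
\sigma X_j+jX_j\sigma=\rho .
\end{equation}
Define a positive semidefinite quadratic form on $\cB(\cH_B)$ by
\begin{equation}\label{eq:q}
q(L)=\sum_j\Big(\big\|[X_j^\dagger,L]\sqrt\sigma\big\|_2^2+j\big\|[X_j,L]\sqrt\sigma\big\|_2^2\Big).
\end{equation}
\begin{thm}\label{thm:exact}
Let $\{F_a\}$ be any Hilbert-Schmidt orthonormal basis of $\ker q$. Put $\Theta=\sum_aF_aF_a^\dagger$ and $\Xi=\sum_{a,b}F_aF_bF_a^\dagger F_b^\dagger$. Then
\begin{equation*}
d_0^\un(\rho)=\tr\big(\Theta^{-1}\Xi^{1/2}\big),\qquad
Q_\un=-\tr\Big[\sigma\log\Big(\Xi^{-1/2}\sum_aF_a\sigma F_a^\dagger\Big)\Big].
\end{equation*}
\end{thm}
Algorithms that find the blocks of a matrix algebra are known~\cite{KI02,MKKK}. These formulas need neither the blocks nor an optimization.

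For the approximate problem, let $\bB$ be a copy of $B$. In an eigenbasis $\{|x\rag\}$ of $\sigma$ compatible with the blocks, define
\begin{equation*}
|\phi\rag=\sum_x|x\rag_\bB\ot\sqrt\sigma|x\rag_B=\sum_i\sqrt{p_i}\,|\phi_i\rag,\qquad |L\rag=(I\ot L)|\phi\rag ,
\end{equation*}
where $|\phi_i\rag$ purifies $\sigma_i$. Every vector on $\bB B$ equals $|L\rag$ for a unique $L$. The projections
\begin{equation*}
N=\sum_{i\ne j}\Pi_i\ot\Pi_j,\qquad W=I-\sum_i|\phi_i\rag\lag\phi_i|
\end{equation*}
satisfy $N\le W$. The first detects a changed label, and the second also detects errors inside a block. Set $D_\un=N$ and $D_\ea=W$.

The channel $\Omega_{\bB\to A}(X)=\tr_B(JX^T)$ maps $\phi=|\phi\rag\lag\phi|$ to $\rho$. For an operator $H$ on $AB$, let $\widehat H=(\Omega^\dagger\ot{\rm id})(H)$, so that $\lag L|\widehat H|L\rag=\tr(HL\rho L^\dagger)$.
\begin{definition}
Let $D\ge0$ act on $\bB B$. A Hermitian $H$ on $AB$ is a \emph{$D$-witness} if there is a Hermitian $G$ on $\bB$ such that
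\begin{equation}\label{eq:wit}
\tr\rho H=\tr\sigma G=0,\qquad K:=\widehat H-G\ot I\ge D .
\end{equation}
For $\star\in\{\un,\ea\}$, we define
\begin{equation}\label{eq:V}
V_\star=\inf\{\tr\rho H^2: H\text{ is a }D_\star\text{-witness}\}.
\end{equation}
\end{definition}
A witness satisfies $\tr H\Lambda(\rho)\ge\tr D\Lambda(\phi)$ for every channel $\Lambda$ on $B$. Eq.~\eqref{eq:V} minimizes a convex quadratic function under a linear matrix inequality, so it is a semidefinite program.

\begin{thm}\label{thm:main}
For every $\rho_{AB}$, every $\epsilon\in(0,1)$ and $\star\in\{\un,\ea\}$, the value $V_\star$ is finite and
\begin{equation}\label{eq:main}
\log d_\epsilon^\star(\rho\on)=nQ_\star-\frac12\sqrt{nV_\star\log\frac1{1-\epsilon}}\;\log n+O\big(\sqrt{n\log\log n}\big).
\end{equation}
If $V_\star=0$, the remainder is $O(\sqrt n)$.
\end{thm}
\begin{cor}\label{cor}
The $\sqrt n\log n$ term is nonzero if and only if some $L\in\cB(\cH_B)$ satisfies $P^\perp LP=0$ and $D_\star|L\rag\neq0$. In particular, let $\rho$ have full rank. Then $V_\un>0$ if and only if $k\ge2$, and $V_\ea>0$ if and only if $\rho\ne\rho_A\ot\rho_B$.
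\end{cor}

\section{Characterizing the witnesses}\label{sec:wit}
We first show that $q$ determines the sufficient subalgebra and yields a witness. The $X_j$ are resolvents of the modular operator applied to $\rho$, a tool familiar from the equality conditions for data processing~\cite{Petz}. A witness given by a sum of squared commutators was used for particular states in Ref.~\cite{Wolff}.

\begin{lem}\label{lem:ker}
For any $\rho$, it holds that $\ker q=\cM'$.
\end{lem}
\begin{proof}
Write $J=\sum_\nu J_\nu$ with $\sigma J_\nu\sigma^{-1}=\nu J_\nu$, where $\nu$ runs over the at most $d_B^2$ distinct ratios of eigenvalues of $\sigma$. Eq.~\eqref{eq:syl} gives $X_j=\sum_\nu\frac{\sqrt\nu}{\nu+j}J_\nu$. The Cauchy matrix $(1/(\nu+j))_{j,\nu}$ has full column rank, so
\begin{equation*}
{\rm span}\{X_j\}_j={\rm span}\{J_\nu\}_\nu={\rm span}\{\sigma^{it}J\sigma^{-it}\}_{t\in\mathbb R}.
\end{equation*}
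This space is closed under the adjoint. The claim follows from Eq.~\eqref{eq:comm}.
\end{proof}

\begin{lem}\label{lem:wit}
\begin{itemize}
\item[(i)] There is a $W$-witness $H_0$. Hence $V_\un\le V_\ea<\infty$.
\item[(ii)] Pinching $H$ and $G$ by $\{\Pi_i\}$ maps a $D_\star$-witness to a $D_\star$-witness, and increases neither $\|H\|_\rho$ nor $\|H\|$.
\item[(iii)] If $H$ and $G$ in Eq.~\eqref{eq:wit} are block diagonal, then $K=WKW$ and $\|G\|\le\mu^{-1/2}\|H\|_\rho$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Expand the squares in Eq.~\eqref{eq:q}. By Eq.~\eqref{eq:syl} and its adjoint, the cross terms add up to $-\sum_j\tr[(X_j+X_j^\dagger)L\rho L^\dagger]$. Therefore $q(L)=\tr(HL\rho L^\dagger)+\tr(L^\dagger LY)$, where
\begin{align*}
H&=\sum_j\big[I_A\ot\tr_A(X_jX_j^\dagger+jX_j^\dagger X_j)-X_j-X_j^\dagger\big],\\
Y&=\sum_j\tr_A(X_j^\dagger\sigma X_j+jX_j\sigma X_j^\dagger).
\end{align*}
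With $G=-(\sigma^{-1/2}Y\sigma^{-1/2})^T$, this reads $q(L)=\lag L|\widehat H-G|L\rag$. Since $q(I)=0$, we have $\tr\rho H=\tr\sigma G$, and we subtract this number from both $H$ and $G$. By Lemma~\ref{lem:ker}, the positive operator $\widehat H-G$ has kernel ${\rm span}\{|\phi_i\rag\}=\ker W$. A multiple of it therefore dominates $W$.

(ii) Since $J$ is block diagonal, $\widehat H$ is always block diagonal on $\bB$. Pinch Eq.~\eqref{eq:wit} on both $\bB$ and $B$, which leaves $N$ and $W$ unchanged. The bound on $\|H\|_\rho$ follows from the Kadison-Schwarz inequality and the invariance of $\rho$ under the pinching.

(iii) From $K\ge0$ and $\lag\phi|K|\phi\rag=0$, we get $K|\phi\rag=0$. As $K$ commutes with every $\Pi_i\ot\Pi_j$, it annihilates each $|\phi_i\rag$. Finally,
$\mu\|G\|^2\le\|G|\phi\rag\|^2=\|\widehat H|\phi\rag\|^2\le\lag\phi|\widehat{H^2}|\phi\rag=\|H\|_\rho^2$.
\end{proof}
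From now on, all witnesses are taken to be block diagonal. The next lemma turns the dual of Eq.~\eqref{eq:V} into a channel.

\begin{lem}\label{lem:dual}
Suppose $V_\star>0$. For small $t\ge0$, there are channels $\Lambda_t$ on $B$ with Kraus operators $E_t=I+O(t)$ and $\sqrt tL_a$, where $E_t$ is block diagonal and each $L_a$ equals $\Pi_jL_a\Pi_i$ for some $i,j$, such that
\begin{itemize}
\item[(i)] $P^\perp L_aP=0$ for all $a$, and $\sum_a\lag L_a|D_\star|L_a\rag\ge\sqrt{V_\star}$;
\item[(ii)] $F(\rho,\omega_t)\ge1-t^2/8-O(t^3)$, both for $\omega_t=\Lambda_t(\rho)$ and for $\omega_t=\Lambda_{t/2}\circ\Lambda_{t/2}(\rho)$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:wit}, $\sqrt{V_\star}$ is the infimum of $\|H\|_\rho$ over block diagonal Hermitian pairs $(H,G)$ with $K|\phi\rag=0$ and $W(K-D_\star)W\ge0$. The trace conditions can be dropped, because subtracting $\tr\rho H=\tr\sigma G$ from both operators does not increase $\|H\|_\rho$. The witness $2H_0$ is strictly feasible on the range of $W$. By Slater's theorem, there are $Z\ge0$ and a vector $|M\rag$ such that
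\begin{equation}\label{eq:lag}
\|H\|_\rho-\tr Z(K-D_\star)-2\,{\rm Re}\lag M|K|\phi\rag\ge\sqrt{V_\star}
\end{equation}
for all block diagonal Hermitian $H,G$. Both $K$ and $D_\star$ commute with every $\Pi_i\ot\Pi_j$. We may thus take $M$ block diagonal and $Z=\sum_a|L_a\rag\lag L_a|$, with $L_a$ of the stated form. Put
\begin{equation*}
\cL(X)=\sum_aL_aXL_a^\dagger+MX+XM^\dagger .
\end{equation*}
Setting $H=0$ and $G=0$ in Eq.~\eqref{eq:lag} gives the inequality in (i). Scaling $(H,G)$ gives
\begin{equation*}
\tr H\cL(\rho)-\tr G\cL(\phi)\le\|H\|_\rho .
\end{equation*}
Since $G$ is arbitrary, $M+M^\dagger=-\sum_aL_a^\dagger L_a$. Since $H$ is arbitrary, the Riesz representation theorem gives a Hermitian $Y$ with
\begin{equation}\label{eq:sld}
\cL(\rho)=\tfrac12(Y\rho+\rho Y),\qquad\|Y\|_\rho\le1,\qquad\tr\rho Y=0 .
\end{equation}
In particular $P^\perp\cL(\rho)P^\perp=0$, which forces $P^\perp L_aP=0$. Multiplying Eq.~\eqref{eq:sld} by $P^\perp$ from the left then gives $P^\perp M\sqrt\rho=\frac12P^\perp Y\sqrt\rho$. We define $\Lambda_t$ by
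\begin{equation*}
E_t=e^{t(M-M^\dagger)/2}\Big(I-t\sum_aL_a^\dagger L_a\Big)^{1/2}=I+tM+O(t^2).
\end{equation*}

For (ii), let $\omega_t'=(I+tY/2)\rho(I+tY/2)$. Then $\omega_t-\omega'_t=O(t^2)$, and $F(\rho,\omega_t')=\tr\rho(I+tY/2)=1$. For both choices of $\omega_t$, one Kraus operator is $I+tM+O(t^2)$, and every other Kraus operator $E$ obeys $P^\perp EP=O(t^{3/2})$. Hence
\begin{equation*}
\tr P^\perp\omega_t=t^2\|P^\perp M\sqrt\rho\|_2^2+O(t^3)=\tr P^\perp\omega_t'+O(t^3).
\end{equation*}
As $\tr\omega_t'=1+t^2\|Y\|_\rho^2/4$, we obtain $\tr P(\omega_t-\omega_t')\ge-t^2/4-O(t^3)$. Near $\alpha=\rho$, the function $F(\rho,\alpha)$ is smooth in $P\alpha P$, and its derivative at $\rho$ is $\frac12\tr(P\,\cdot\,)$. Thus $F(\rho,\omega_t)=1+\frac12\tr P(\omega_t-\omega'_t)+O(t^3)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $V_\star>0$, one of the $L_a$ in Lemma~\ref{lem:dual} has the required properties. Conversely, given $L$, put $\cL(X)=LXL^\dagger-\frac12(L^\dagger LX+XL^\dagger L)$. Since $P^\perp\cL(\rho)P^\perp=0$, we can write $\cL(\rho)=\frac12(Y\rho+\rho Y)$ with Hermitian $Y$. Every witness then satisfies
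\begin{equation*}
0<\lag L|D_\star|L\rag\le\tr K\cL(\phi)=\tr H\cL(\rho)\le\|Y\|_\rho\|H\|_\rho ,
\end{equation*}
so $V_\star>0$. If $P=I$, the criterion reduces to $D_\star\ne0$.
\end{proof}

\section{Calculation of the minimal dimensions}\label{sec:calc}
\subsection{Proof of Theorem~\ref{thm:exact}}
Write $l_i=d_{B_i^L}$ and $r_i=d_{B_i^R}$. The tensor $\sum_aF_a\ot F_a^\dagger$ does not depend on the basis. By Lemma~\ref{lem:ker}, we may use the basis $l_i^{-1/2}I_{B_i^L}\ot|x\rag\lag y|_{B_i^R}$, which gives
\begin{equation*}
\sum_aF_aXF_a^\dagger=\bigoplus_i\frac1{l_i}\tr_{B_i^R}(\Pi_iX\Pi_i)\ot I_{B_i^R}.
\end{equation*}
Taking $X=I$ gives $\Theta=\sum_i(r_i/l_i)\Pi_i$. Taking $X=F_b$, multiplying by $F_b^\dagger$ and summing gives $\Xi=\sum_il_i^{-2}\Pi_i$. Hence $\Theta^{-1}\Xi^{1/2}=\sum_i\Pi_i/r_i$, whose trace is $\sum_il_i$. Finally, $\Xi^{-1/2}\sum_aF_a\sigma F_a^\dagger=\bigoplus_ip_i\sigma_i\ot I_{B_i^R}$, which yields the formula for $Q_\un$.\qed

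\subsection{Proof of Theorem~\ref{thm:main}: the upper bound}
In the rest of this section, $n$ is sufficiently large, and
\begin{equation*}
V=V_\star,\qquad\ell=\log\frac1{1-\epsilon},\qquad\eta=\frac1{\log n}.
\end{equation*}
We use two known results. The first combines the state splitting protocol of Ref.~\cite{BCR} with the equipartition bound for the smooth max-information in the same paper. The second is the matrix Chernoff bound~\cite{Tropp}.
\begin{fact}\label{fact:split}
Let $\Lambda$ be a channel on $B$ and $1/n\le\gamma\le1/2$. There is an entanglement-assisted protocol whose output on $\phi\on$ has squared fidelity at least $1-\gamma^2$ with $\Lambda(\phi)\on$, and for which $\log d_\tB\le\frac n2I(\bB:B)_{\Lambda(\phi)}+C\sqrt{n\log(1/\gamma)}$. The constant $C$ depends only on $d_B$.
\end{fact}
\begin{fact}\label{fact:cher}
Let $Z_u$ be independent random $d\times d$ matrices with $0\le Z_u\le bI$ and $\sum_u\mathbb EZ_u\le I$. For $0<y\le1$, the inequality $\sum_uZ_u\le(1+y)I$ fails with probability at most $d\,e^{-y^2/(3b)}$.
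\end{fact}
Let $\mathcal P$ be the pinching by $\{\Pi_i\}$ on $B$. If $V=0$, the bound $nQ_\star+O(\sqrt n)$ follows from typical subspace compression for $\star=\un$, and from Fact~\ref{fact:split} with $\Lambda=\mathcal P$ and constant $\gamma$ for $\star=\ea$. Assume $V>0$, and set $t=2(1-\eta)\sqrt{\ell/n}$. Lemma~\ref{lem:dual}(ii) gives
\begin{equation}\label{eq:slack}
F(\rho\on,\omega_t\on)\ge e^{-(1-\eta)^2\ell/2-O(n^{-1/2})}\ge\sqrt{1-\epsilon}+c\eta .
\end{equation}
We can therefore afford further fidelity losses of order $\eta^2$.

\subsubsection{With entanglement assistance}
Let $\theta_t=\Lambda_t\circ\mathcal P(\phi)=\sum_ip_i|\phi_i\rag\lag\phi_i|+O(t)$. It has $k$ eigenvalues $p_i+O(t)$, and the others are $O(t)$. By first-order perturbation theory and Lemma~\ref{lem:dual}(i), the small eigenvalues sum to $\tr W\theta_t+O(t^2)\ge t\sqrt V-O(t^2)$. Hence $S(\theta_t)\ge S(p)+t\sqrt V\log(1/t)-O(t)$. Both marginals have entropy $Q_\un+O(t)$, so
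\begin{equation*}
\frac n2I(\bB:B)_{\theta_t}\le nQ_\ea-\frac12\sqrt{nV\ell}\,\log n+O(\sqrt n).
\end{equation*}
Apply Fact~\ref{fact:split} to $\Lambda_t\circ\mathcal P$ with $\gamma=\eta^2$. Acting with $\Omega\on$ on $\bB^n$ shows that the output on $\rho\on$ has squared fidelity at least $1-\eta^4$ with $\Lambda_t(\rho)\on$. By (F2) and Eq.~\eqref{eq:slack}, the error is at most $\epsilon$.

\subsubsection{Without assistance}
Put $\Lambda=\Lambda_{t/2}$ and $\Lambda_{j|i}(X)=\Pi_j\Lambda(\Pi_iX\Pi_i)\Pi_j$. For strings $x,u,y$ of labels, $\Lambda_{u|x}$ and $\Pi_u$ denote tensor products. Let
\begin{equation*}
m=\big\lfloor nt\sqrt V/2-n^{1/3}\big\rfloor,
\end{equation*}
and write $|x-u|$ for the Hamming distance. Define
\begin{equation*}
\cE_u=\sum_{x:|x-u|\ge m}\Lambda_{u|x},\qquad
\alpha_u=\sum_{y:|y-u|\ge m}P\on\big[\Lambda_{y|u}\circ\cE_u(\rho\on)\big]P\on,\qquad
\alpha=\big(P\Lambda^2(\rho)P\big)\on .
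\end{equation*}
Then $\sum_u\alpha_u\le\alpha$. In each of the two applications of $\Lambda\on$, the labels change independently, each with probability at least $t\sqrt V/2-O(t^2)$. The number of changes has variance $O(\sqrt n)$, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\tr\Big(\alpha-\sum_u\alpha_u\Big)=O(n^{-1/6}).
\end{equation}
For all $i,j$, we have $\Lambda_{j|i}^\dagger(I)\le\Pi_i$ and $P\Lambda_{j|i}(\Lambda(\rho))P\le\Pi_jP\Lambda^2(\rho)P$. For $j\ne i$, both inequalities hold with an extra factor $Ct$ on the right, since $\Lambda_{j|i}=O(t)$ and $P\Lambda^2(\rho)P\ge\rho/2$. Different strings occupy orthogonal blocks, and therefore
\begin{equation}\label{eq:small}
\cE_u^\dagger(I)\le(Ct)^mI,\qquad\alpha_u\le(Ct)^m\alpha .
\end{equation}

Let $\xi_u\in\{0,1\}$ be independent with mean $\pi=n^3(Ct)^m$, and put $\cE'=\sum_u(\xi_u/\pi)\cE_u$. By Eq.~\eqref{eq:small} and Fact~\ref{fact:cher}, $\cE'^\dagger(I)\le(1+n^{-1/2})I$ except with probability $d_B^ne^{-n^2/3}$. For Hermitian $X$ supported within the support of $\alpha$, H\"older's inequality gives $\|X\|_1^2\le\tr(X\alpha^{-1/2}X\alpha^{-1/2})$. Hence
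\begin{equation}\label{eq:cover}
\mathbb E\Big\|\sum_u\Big(\frac{\xi_u}\pi-1\Big)\alpha_u\Big\|_1^2\le\frac1\pi\sum_u\tr(\alpha_u\alpha^{-1/2}\alpha_u\alpha^{-1/2})\le n^{-3}.
\end{equation}
Let $\Gamma$ project onto the eigenvalues of $\sigma\on$ that are at least $e^{-nQ_\un-\delta}$. It commutes with all $\Pi_u$. The mean of $-\log\sigma$ in $\Lambda(\sigma)$ is $Q_\un+O(t)$. By Hoeffding's inequality, some $\delta=O(\sqrt{n\log\log n})$ gives $\tr\Gamma^\perp\Lambda(\sigma)\on\le\eta^4$. Thus
\begin{equation}\label{eq:typ}
\mathbb E\tr\Gamma^\perp\cE'(\sigma\on)\le\eta^4,\qquad\mathbb E\tr\Big(\Gamma\sum_u\xi_u\Pi_u\Big)\le\pi e^{nQ_\un+\delta}.
\end{equation}
By Markov's inequality, we can fix $\{\xi_u\}$ so that the bound on $\cE'^\dagger(I)$ holds, and the three quantities in Eqs.~\eqref{eq:cover} and \eqref{eq:typ} are at most four times their stated bounds.

Let $\cH_\tB$ be the range of $\Gamma\sum_u\xi_u\Pi_u$. The encoder is the trace non-increasing map $(1+n^{-1/2})^{-1}\Gamma\cE'(\cdot)\Gamma$, completed to a channel by preparing a fixed state with the remaining probability. The decoder is $\Lambda\on$. By (F1), (F2) and Eqs.~\eqref{eq:cheb} and \eqref{eq:cover},
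\begin{equation*}
F\big(\rho\on,\Lambda\on\circ\cE'(\rho\on)\big)\ge F\Big(\rho\on,\sum_u\frac{\xi_u}\pi\alpha_u\Big)\ge F\big(\rho,\Lambda^2(\rho)\big)^n-O(n^{-1/12}).
\end{equation*}
Inserting $\Gamma$ costs at most $2\eta^2$ by (F2), the prefactor costs $O(n^{-1/2})$, and the completion costs nothing by (F1). By Eq.~\eqref{eq:slack}, the error is at most $\epsilon$. Finally, $d_\tB\le4\pi e^{nQ_\un+\delta}$ and $\log\pi=-\frac12\sqrt{nV\ell}\log n+O(\sqrt n)$.\qed

\subsection{An entanglement bound}
The unassisted lower bound rests on the following two inequalities, which are proved in the appendices.
\begin{lem}[Two-sided Fano inequality]\label{lem:fano}
For a pure state on $\sX\sY$, let $U$ and $U'$ be the outcomes of $k$-valued projective measurements on $\sX$ and on $\sY$, respectively. For $0<z\le1$,
\begin{equation*}
S(U|\sY)+S(U'|\sX)\le\Big(\log\frac1z+2(k+1)^2\Big)\Pr[U\ne U']+2kz .
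\end{equation*}
In each conditional entropy, the conditioning system is left unmeasured.
\end{lem}
\begin{lem}\label{lem:lsi}
Let $|\chi\rag$ be a unit vector in the range of $\bigotimes_{j=1}^r\Pi_{i_j}\ot\Pi_{i_j}$, and let $c_1=\log(16d_B^4/\mu)$. Then
\begin{equation*}
S\Big(\chi_{\bB^r}\Big\|\bigotimes_j\sigma_{i_j}\Big)\le c_1\lag\chi|W^{(r)}|\chi\rag .
\end{equation*}
\end{lem}
Together, they bound the entanglement of a state with few errors.
\begin{lem}\label{lem:ent}
Let $|\Psi\rag$ be a pure state on $\sX\sY$, where $\sX=\bB^nE_1$ and $\sY=B^nE_2$. With $c_0=c_1+(k+1)^2$,
\begin{equation*}
S(\sX)\ge\frac{S(\bB^n)+S(B^n)}2-\frac{\log n}4\lag N^{(n)}\rag_\Psi-c_0\lag W^{(n)}\rag_\Psi-k\sqrt n .
\end{equation*}
\end{lem}
\begin{proof}
Let $U^n$ and $U'^n$ be the label strings of $\bB^n$ and $B^n$, and let $\Psi_u$ be the pure state conditioned on $U^n=u$. Then
\begin{equation}\label{eq:split}
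S(\sX)=S(\sY)=S(U^n)-S(U^n|\sY)+\sum_u\Pr[u]\,S(\sY)_{\Psi_u}.
\end{equation}
Next measure $U'^n$, and measure $E_1$ and $E_2$ in orthonormal bases. On each copy whose two labels differ, also measure $\bB$ and $B$ in the basis $\{|x\rag\}$. By concavity of the entropy, these local measurements do not increase the average entanglement.

Put $h=-\bigoplus_i\log\sigma_i$ on $\bB$. For each outcome, Lemma~\ref{lem:lsi} bounds the remaining entanglement from below by the sum of $\lag h-c_1W\rag$ over the copies with equal labels. On the other copies, $W=1$ and $h\le c_1$, so including them only lowers the sum. All the measurement projections commute with $h^{(n)}$ and $W^{(n)}$. Hence the last term of Eq.~\eqref{eq:split} is at least $\lag h^{(n)}-c_1W^{(n)}\rag_\Psi$.

Positivity of the relative entropy gives
\begin{equation*}
S(U^n)+\lag h^{(n)}\rag_\Psi=-\tr\Psi_{\bB^n}\log\Big(\bigoplus_u\Pr[u]\bigotimes_j\sigma_{u_j}\Big)\ge S(\bB^n).
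\end{equation*}
Using strong subadditivity, we conclude that
\begin{equation*}
S(\sX)\ge S(\bB^n)-\sum_jS(U_j|\sY)-c_1\lag W^{(n)}\rag_\Psi .
\end{equation*}
Average this with the inequality obtained by exchanging the two sides. Then apply Lemma~\ref{lem:fano} to each copy with $z=n^{-1/2}$, and use $N\le W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}
\subsubsection{Choice of the witness}
For $\eta>0$, consider the infimum of $\|H\|$ over the $D_\star$-witnesses with $\|H\|_\rho\le\sqrt V+\eta$. It is a finite semialgebraic function of $1/\eta$, and such functions grow at most polynomially~\cite[Prop.~2.6.1]{RAG}. For $\eta=1/\log n$, we can therefore choose such a witness $H_\eta$ with $\|H_\eta\|=\tilde O(1)$. Put
\begin{equation*}
H=H_\eta+(4c_0+1)\eta H_0,\qquad
D=\begin{cases}N+4c_0\eta W&(\star=\un),\\ W&(\star=\ea).\end{cases}
\end{equation*}
Then $K=\widehat H-G\ge D+\eta W$, $\|H\|=\tilde O(1)$, and $\|H\|_\rho\le\sqrt v:=\sqrt V+C\eta$. Set $s=\sqrt{\ell/(nv)}=\tilde O(n^{-1/2})$.

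\subsubsection{A single-copy operator inequality}
Let $v_i=\lag\phi_i|\widehat{H^2}|\phi_i\rag$, so that $\sum_ip_iv_i=\|H\|_\rho^2\le v$. On $\bB$, define the block diagonal operator
\begin{equation*}
T=(1+n^{-5/4})I-sG+\frac{s^2}2\sum_iv_i\Pi_i .
\end{equation*}
Lemma~\ref{lem:wit}(iii) gives $T=I+O(n^{-1/2})$. Since $\tr\rho H=\tr\sigma G=0$ and $ns^2v=\ell$,
\begin{equation}\label{eq:mgf}
(\tr\rho e^{sH})^n(\tr\sigma T)^n\le e^{\ell+O(n^{-1/4})}.
\end{equation}
We claim that
\begin{equation}\label{eq:tilt}
\widehat{e^{-sH}}\le T^{1/2}e^{-sD}T^{1/2}.
\end{equation}
Using $e^{-sD}\ge I-sD$ and expanding, the right side minus the left side is at least
\begin{equation*}
s\eta W+s^2\Sigma+\big(n^{-5/4}-\tilde O(n^{-3/2})\big)I,\qquad
\Sigma=\frac12\Big(\sum_iv_i\Pi_i\ot I-\widehat{H^2}+GD+DG\Big).
\end{equation*}
The choice of $v_i$ and $DW^\perp=0$ give $W^\perp\Sigma W^\perp=0$. For a unit vector $\psi$ with $a=\|W\psi\|$, we thus have
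\begin{equation*}
\lag\psi|s\eta W+s^2\Sigma|\psi\rag\ge s\eta a^2-2s^2\|\Sigma\|a\ge-s^3\|\Sigma\|^2/\eta=-\tilde O(n^{-3/2}).
\end{equation*}
The term $n^{-5/4}$ dominates all these errors, which proves Eq.~\eqref{eq:tilt}.

\subsubsection{Few copies are corrupted}
Take a protocol with error at most $\epsilon$ and dimension $d$, and let $\Lambda$ be the resulting channel on $B^n$. Let $|\phi'\rag=T^{1/2}|\phi\rag/\sqrt{\tr\sigma T}$ and $\theta=\Lambda(\phi'^{\ot n})$. The marginal of $\phi'$ on $\bB$ is $\sigma'=\bigoplus_ip_i'\sigma_i'=\sigma+O(n^{-1/2})$. Put
\begin{equation}\label{eq:par}
\gamma=\eta^4,\qquad\delta=C\sqrt{n\log(1/\gamma)},\qquad m=\frac{2\ell+\eta}s=2\sqrt{nV\ell}+O(\eta\sqrt n).
\end{equation}
We define projections $\Gamma_1$ on $\bB^n$ and $\Gamma_2$ on $B^n$ as follows.
\begin{itemize}
\item For $\star=\un$, they project onto the eigenvalues at most $e^{-nQ_\un+\delta}$ of $\sigma'^{\ot n}$ and of $\theta_{B^n}$, respectively.
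\item For $\star=\ea$, $\Gamma_1$ projects onto the eigenvalues at most $e^{-2nQ_\ea+\delta}$ of $(\bigoplus_ip_i'\sigma_i'^2)\on$, and $\Gamma_2=I$.
\end{itemize}
For large $C$, Hoeffding's inequality gives $\tr\Gamma_1^\perp\sigma'^{\ot n}\le\gamma$. It also gives $\tr\Gamma_2^\perp\sigma\on\le\gamma$. Indeed, $\Gamma_2^\perp$ has rank at most $e^{nQ_\un-\delta}$, while the eigenvalues of $\sigma\on$ above $e^{-nQ_\un+\delta/2}$ have total weight at most $\gamma/2$.

Let $\omega=\Gamma_2\Lambda(\rho\on)\Gamma_2$. Inserting $\Gamma_2+\Gamma_2^\perp$ between optimal purifications in Uhlmann's theorem gives $F(\rho\on,\omega)\ge e^{-\ell/2}-\sqrt\gamma$. Now apply (F3) with $X=(e^{sH})\on$, followed by Eqs.~\eqref{eq:tilt} and \eqref{eq:mgf}:
\begin{equation}\label{eq:fid}
\big(e^{-\ell/2}-\sqrt\gamma\big)^2\le e^{\ell+O(n^{-1/4})}\tr\big(\Gamma_2\theta\Gamma_2\,e^{-sD^{(n)}}\big).
\end{equation}
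Let $\Gamma_{\le}$ be the spectral projection of $D^{(n)}$ on $[0,m]$, and put $\theta'=\Gamma_1\Gamma_2\theta\Gamma_2\Gamma_1$. Then
\begin{equation}\label{eq:few}
\tr\Gamma_\le\theta'>\gamma .
\end{equation}
Otherwise, the triangle inequality for purifications gives $\tr\Gamma_\le\Gamma_2\theta\Gamma_2\le4\gamma$, so the trace in Eq.~\eqref{eq:fid} is at most $e^{-sm}+4\gamma$. Eq.~\eqref{eq:fid} would then imply $e^{-\ell}-O(\eta^2)\le e^{-\ell-\eta}+O(\eta^4)$, which is false for large $n$.

If $V=0$, we instead take $m=(2\ell+1)/s$ and a sufficiently small constant $\gamma$. The same argument gives Eq.~\eqref{eq:few}, now with $m=O(\eta\sqrt n)$ and $\delta=O(\sqrt n)$. In all cases, it remains to show that
\begin{equation}\label{eq:goal}
\log d\ge nQ_\star-\frac m4\log n-O(\delta).
\end{equation}

\subsubsection{With entanglement assistance}
Every positive operator $X_{\tB\sY}$ satisfies $X_{\tB\sY}\le d\,I_\tB\ot X_\sY$. Apply this to the state before decoding, where $\sY$ consists of $\bB^n$ and the decoder's half of the shared state. These two systems are in a product state, so $\theta\le d^2\sigma'^{\ot n}\ot\tau$ for some state $\tau$ on $B^n$. With $\zeta=\bigoplus_i\sigma_i'^{-1}$, we have
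\begin{equation*}
\Gamma_1\sigma'^{\ot n}\Gamma_1\le e^{-2nQ_\ea+\delta}\zeta\on,\qquad\Gamma_\le\le n^{m/2}\big(W^\perp+n^{-1/2}W\big)\on .
\end{equation*}
Since $\tr_\bB(\sigma_i^{-1}|\phi_i\rag\lag\phi_i|)=\Pi_i$, it holds that $\tr_\bB[\zeta(W^\perp+n^{-1/2}W)]=I+O(n^{-1/2})$. Eq.~\eqref{eq:few} thus gives $\gamma<d^2n^{m/2}e^{-2nQ_\ea+\delta+O(\sqrt n)}$, which implies Eq.~\eqref{eq:goal}.

\subsubsection{Without assistance}
Dilate the encoder and the decoder to isometries with environments $E_1$ and $E_2$. This gives a purification $|\Phi\rag$ of $\theta'$ with norm at most one and Schmidt rank at most $d$ across $\bB^nE_1:B^nE_2$. Its marginals on $\bB^n$ and on $B^n$ have operator norm at most $e^{-nQ_\un+\delta}$.

We suppress the part of $|\Phi\rag$ with many errors by a Chebyshev polynomial, a device borrowed from proofs of area laws~\cite{AKLV}. Let $m'=m+n^{1/3}$ and $\kappa=\lceil n^{2/5}\rceil$. Put $f(x)=\mathsf T_\kappa(1+(m'-x)/n)$, where $\mathsf T_\kappa$ is the Chebyshev polynomial of degree $\kappa$. The spectrum of $D^{(n)}$ lies in $[0,2n]$. We have $|f|\le1$ on $[m',2n]$, and $f\ge\frac12(1+n^{-1/3})^\kappa\ge n$ on $[0,m]$. By Eq.~\eqref{eq:few}, the vector $f(D^{(n)})|\Phi\rag$ has squared norm at least $n^2\gamma\ge n$. Its normalization $|\Psi\rag$ has weight at most $1/n$ on $[m',2n]$, so
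\begin{equation}\label{eq:mean}
\lag D^{(n)}\rag_\Psi\le m'+2 .
\end{equation}

The operator $I+(m'-D^{(n)})/n$ is a sum of $O(n)$ products $X_{\bB^n}\ot Y_{B^n}$ of contractions. The coefficients of $\mathsf T_\kappa$ are integers whose absolute values sum to at most $3^\kappa$. Hence $f(D^{(n)})$ is a sum of $n_f$ such products, where $\log n_f=O(\kappa\log n)=o(\sqrt n)$. It follows that $|\Psi\rag$ has Schmidt rank at most $n_fd$.

The quantity $\|\Phi_{\bB^n}\|^{1/2}$ is a norm of the vector $|\Phi\rag$, and it does not increase under such products. The same holds for $B^n$. Hence $\|\Psi_{\bB^n}\|$ and $\|\Psi_{B^n}\|$ are at most $n_f^2e^{-nQ_\un+\delta}$, and both marginals have entropy at least $nQ_\un-\delta-2\log n_f$. Since $\frac{\log n}4D=\frac{\log n}4N+c_0W$, Lemma~\ref{lem:ent} and Eq.~\eqref{eq:mean} give
\begin{equation*}
\log(n_fd)\ge nQ_\un-\delta-2\log n_f-\frac{m'+2}4\log n-k\sqrt n .
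\end{equation*}
This proves Eq.~\eqref{eq:goal}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Application examples}\label{sec:ex}
\subsection{Classical case}
Let $\rho=\sum_{a,b}p(a,b)|a,b\rag\lag a,b|$, where symbols $b$ with the same $p(\cdot|b)$ have been merged. All blocks are one-dimensional, so $N=W$. Dephasing $H$ on $A$ leaves $\widehat H$ unchanged and does not increase $\|H\|_\rho$. Therefore
\begin{equation*}
V_\un=V_\ea=\inf\Big\{{\rm Var}_p(h):\sum_ap(a|b)\big[h(a,b')-h(a,b)\big]\ge1\ \ \forall b\ne b'\Big\}.
\end{equation*}
Suppose that $a$ and $b$ are uniform bits that differ with probability $\beta\in(0,\frac12)$. Averaging over the simultaneous flip shows that $h={\bf1}[a\ne b]/(1-2\beta)$ is optimal. Hence
\begin{equation*}
\log d_\epsilon^\un(\rho\on)=n\log2-\frac{\sqrt{\beta(1-\beta)}}{2(1-2\beta)}\sqrt{n\log\frac1{1-\epsilon}}\;\log n+O\big(\sqrt{n\log\log n}\big).
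\end{equation*}
Here $\sigma\on$ is uniform, so projecting onto a high-probability subspace would save only $O(1)$. The coefficient diverges as $\beta\to\frac12$, where the rate jumps from $\log2$ to $0$.

\subsection{Pure bipartite states}
If $\rho$ is pure, $P^\perp LP=0$ forces $L\propto I$. Corollary~\ref{cor} gives $V_\un=V_\ea=0$, and hence $\log d_\epsilon^\star(\rho\on)=nS(\sigma)+O(\sqrt n)$. This agrees with the finer unassisted expansions of Refs.~\cite{AR,FG}.

\subsection{Compression of a quantum channel}
The output of a channel is compressed by compressing its Choi state~\cite{Kato}, and we measure the error on that state. The depolarizing channel with parameter $\lambda\in(0,1)$ in dimension $d$ has the Choi state $\rho=\lambda\Psi+(1-\lambda)I/d^2$, where $\Psi$ is maximally entangled. There is one block and no redundant part, so $Q_\un=Q_\ea=\log d$ and $V_\un=0$.

By $U\ot\bar U$ twirling, it suffices to consider $G=0$ and $H=a(fI-\Psi)$, where $f=\tr\rho\Psi$. Then $\widehat H=a\lambda W$, so the optimal value is $a=1/\lambda$ and
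\begin{equation*}
V_\ea=\frac{f(1-f)}{\lambda^2}>0 .
\end{equation*}
Thus entanglement leaves the rate unchanged, but reduces the memory by $\Theta(\sqrt n\log n)$ qubits.

\section{Conclusion}\label{sec:con}
We obtained an optimization-free formula for the dimension of exact local compression. At fixed error, we determined the minimal dimension up to order $\sqrt n\log n$ for all finite-dimensional bipartite states, with and without entanglement assistance. One quadratic form underlies both results: its kernel is the commutant of the minimal sufficient subalgebra, and its spectral gap provides a witness.

Several questions remain. When $V_\star=0$, which includes unassisted compression of all states with a single block, we bound the correction by $O(\sqrt n)$ but do not determine its coefficient. When $V_\star>0$, we do not know whether the factor $\sqrt{\log\log n}$ in the remainder is necessary. The constants are not uniform in $\rho$, as the discontinuity of $Q_\star$ requires, and the behavior near a discontinuity is open. So is the exact coefficient when the error is measured in trace distance.

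\appendices
\section{Proof of Lemma~\ref{lem:fano}}
Enlarge one of the spaces so that $d_\sX=d_\sY$. In the Schmidt bases, the state is $\sum_xZ_{xx}|x\rag|x\rag$ with a diagonal $Z\ge0$, and by continuity we may assume $Z>0$. Let $\{P_u\}$ be the projections on $\sX$, and let $\{P_u'\}$ be the transposes of those on $\sY$. Then $\Pr[U=U']=\sum_u\tr(P_uZP_u'Z)$. Put $\beta=1-\sum_u\tr(P_uZP_uZ)$, and define $\beta'$ likewise from $\{P'_u\}$. From $\tr[(P_u-P_u')Z(P_u-P'_u)Z]\ge0$, we get $\beta+\beta'\le2\Pr[U\ne U']$. By symmetry, it suffices to prove
\begin{equation}\label{eq:half}
S(U|\sY)\le\Big(\frac12\log\frac1z+(k+1)^2\Big)\beta+kz .
\end{equation}

Write $Z=Z_0+Z_1$ with $Z_0=\sum_uP_uZP_u$, so that $\|Z_1\|_2^2=\beta$. The Hermitian operator $X=\int_0^\infty e^{-tZ_0}Z_1e^{-tZ_0}dt$ satisfies
\begin{equation*}
Z_0X+XZ_0=Z_1,\qquad P_uXP_u=0 .
\end{equation*}
The pinching inequality $0\le Z\le kZ_0$ gives $-\frac12\le X\le\frac{k-1}2$. Thus $Y=I+X$ has $\|Y\|\le\frac{k+1}2$. Moreover,
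\begin{equation}\label{eq:two}
\beta=2\|Z_0X\|_2^2+2\tr(Z_0XZ_0X)\ge2\|Z_0X\|_2^2 .
\end{equation}

Up to transposition, the unnormalized state of $\sY$ given $U=u$ is $ZP_uZ$. We test for $u$ with the projection $\Gamma_u$ onto the range of $YP_u$. The probabilities of a miss and of a false alarm are
\begin{equation*}
m_u=\|\Gamma_u^\perp ZP_u\|_2^2,\qquad f_u=\|\Gamma_uZP_u^\perp\|_2^2 .
\end{equation*}
We have $\Gamma_u^\perp YZ_0P_u=0$ and $Z-YZ_0=Z_0X$. Eq.~\eqref{eq:two} therefore gives
\begin{equation}\label{eq:miss}
\sum_um_u\le\|Z_0X\|_2^2\le\beta/2 .
\end{equation}
Next, $P_uY^2P_u=P_u+P_uX^2P_u\ge P_u$. The nonzero eigenvalues of $YP_uY$ are thus at least one, so $\Gamma_u\le YP_uY$ and $f_u\le\|P_uYZP_u^\perp\|_2^2$. Since $YZ=Z_0+XZ_0+YZ_1$ and $Z_0$ is block diagonal,
\begin{equation}\label{eq:false}
\sum_uf_u\le\|XZ_0+YZ_1\|_2^2\le(k+1)^2\beta .
\end{equation}

Finally, $S(U|\sY)=-\sum_uS(ZP_uZ\|Z^2)$. Apply data processing to the $u$th term with the measurement $\{\Gamma_u,\Gamma_u^\perp\}$. With $a_u=\tr\Gamma_uZP_uZ$, this gives
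\begin{equation*}
-S(ZP_uZ\|Z^2)\le a_u\log\frac{a_u+f_u}{a_u}+m_u\log\frac1{m_u}\le f_u+m_u\log\frac1z+z .
\end{equation*}
Summing over $u$ and using Eqs.~\eqref{eq:miss} and \eqref{eq:false} proves Eq.~\eqref{eq:half}.\qed

\section{Proof of Lemma~\ref{lem:lsi}}
The lemma is a logarithmic Sobolev inequality for product states. Inequalities of this kind, and their derivation from a $2\to4$ norm bound, are known~\cite{TPK}. We include a proof of the form needed here.

Identify $|\chi\rag$ with a matrix $Z$ such that $\chi_{\bB^r}=ZZ^\dagger$. Then $|\phi_i\rag$ corresponds to $\sqrt{\sigma_i}$, and $W^{(r)}$ acts as a superoperator. Put $\varrho=\bigotimes_j\sigma_{i_j}$, $\lambda=\mu^{1/4}/(2d_B)$ and
\begin{equation*}
g(w)=\varrho^{-w/4}\,\lambda^{wW^{(r)}}(Z),\qquad w\in\mathbb C .
\end{equation*}

We first show $\|g(1)\|_4\le\|Z\|_2$ for all $Z$, by induction on $r$. The case $r=0$ is trivial. On the first factor, take an orthonormal matrix basis $\{e_a\}$ with $e_0=\sqrt{\sigma_{i_1}}$, and write $Z=\sum_ae_a\ot Z_a$. Then
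\begin{equation*}
g(1)=\sigma_{i_1}^{1/4}\ot Y_0+R,\qquad R=\lambda\sum_{a\ne0}\sigma_{i_1}^{-1/4}e_a\ot Y_a,
\end{equation*}
where $\|Y_a\|_4\le\|Z_a\|_2$ by the induction hypothesis. Put $y=\|Y_0\|_4$ and $b=\|R\|_4$. The triangle and Cauchy-Schwarz inequalities give $4b^2\le\sum_{a\ne0}\|Z_a\|_2^2$. In the expansion of $\|g(1)\|_4^4$, the terms linear in $R$ or $R^\dagger$ vanish, because $\tr(\sqrt{\sigma_{i_1}}e_a)=0$ for $a\neq0$. H\"older's inequality bounds the rest:
\begin{equation*}
\|g(1)\|_4^4\le y^4+6y^2b^2+4yb^3+b^4\le(y^2+4b^2)^2\le\|Z\|_2^4 .
\end{equation*}

Now let $\|Z\|_2=1$. By continuity, we may assume that $Z$ is invertible. For real $t$, we have $\|g(it)\|_2=1$ and $\|g(1+it)\|_4\le1$. The three-lines theorem for Schatten norms (see, e.g., Ref.~\cite{Beigi}) gives $\tr|g(x)|^{4/(2-x)}\le1$ for $x\in[0,1]$, with equality at $x=0$. Differentiating at $x=0$, we obtain
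\begin{equation*}
\tfrac12\tr ZZ^\dagger\log ZZ^\dagger-\tfrac12\tr ZZ^\dagger\log\varrho+2\log\lambda\,\lag\chi|W^{(r)}|\chi\rag\le0 .
\end{equation*}
This is the claim, since $c_1=4\log(1/\lambda)$.\qed

\end{document}
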